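\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cd}{\operatorname{cd}}

\title{\bf A Behnke--Stein theorem for Dolbeault cohomology in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
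We prove that the Dolbeault cohomology of an increasing union of open subsets of a Stein manifold is, in every degree, the projective limit of that of its members. This solves the union problem for Dolbeault cohomology. We also solve the corresponding Levi problem for open subsets with locally contractible complement.
\end{abstract}

\section{Introduction}

In 1939, H.~Behnke and K.~Stein \cite{BS} proved that an increasing union of domains of holomorphy in $\C^n$ is a domain of holomorphy. K.~Oka later solved the Levi problem by showing that this class of domains is characterized by a local condition. Both theorems hold in a Stein manifold $X$ (see \cite{DG} and the survey \cite{Co}). An open subset $D$ of $X$ is Stein precisely when
\begin{equation}\label{vanish}
\HH^k(D,\cO)=0\qquad (k\ge q)
\end{equation}
holds with $q=1$, and A.~Andreotti and H.~Grauert \cite{AG} showed that every $q$-complete $D$ satisfies \eqref{vanish}. Two questions therefore arise for $q\ge2$. The union problem asks whether \eqref{vanish} passes to increasing unions, and the Levi problem asks whether \eqref{vanish} follows from its local validity. For an increasing union, a formal argument gives the vanishing for $k\ge q+1$. The difficulty lies in the degree $q$.

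\medskip

In this paper we solve the union problem, in a form which needs no hypothesis on the open subsets. For every increasing sequence $\{D_j\}$ in $X$ with union $D$, and for every $q$, the restriction morphism
\begin{equation}\label{limit}
\HH^q(D,\cO)\longrightarrow \varprojlim_j \HH^q(D_j,\cO)
\end{equation}
is bijective (Theorem \ref{main}). In particular, on an arbitrary open subset of $\C^n$, the equation $\db u=f$ is solvable as soon as it is solvable on each relatively compact open subset. We also solve the Levi problem for every $q$ when $X\setminus D$ is locally contractible, and under a weaker hypothesis of the same kind (Theorem \ref{levi}). This covers all subanalytic open subsets and all open subsets with continuous boundary. We do not settle the Levi problem for an arbitrary complement.

Bijectivity of \eqref{limit} for $q=1$ goes back to the work of J.~Kajiwara \cite{Ka} on limits of Cousin domains, which uses envelopes of holomorphy. In higher degrees, the analogous statement for the Hausdorff quotients of the cohomology groups is known on every complex manifold (see A.~Cassa \cite{Ca}). It gives no information on the closure of zero, and \eqref{limit} does fail to be injective on some manifolds (Example \ref{fornaess}). For boundaries of class $C^2$, M.~Eastwood and G.~Vigna Suria \cite{EV} characterized \eqref{vanish} by the Levi form. Locally $q$-complete sets are studied by Y.~Alaoui in \cite{A1}, and his preprint \cite{A2} asserts that $q$-completeness passes to increasing unions. These two works assume the existence of $q$-convex exhaustion functions. We make no such assumption, and we use neither of them.

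The classical proofs for $q=1$ rest on the distance to the boundary. For $q\ge2$ this leads to $q$-convex functions with corners, and smoothing them loses degrees (\cite{DF}). Duality does not decide the questions either, because closedness of the range of $\db$ is the very point at issue. N.~Honda and K.~Umeta \cite{HU} met a similar obstacle in their edge of the wedge theorem for holomorphic functions of exponential type. They first proved an injectivity theorem of Martineau type, by applying an integral transform which contains $e^{\eta z}$ with a large parameter $\eta$ and propagating its vanishing along holomorphic parameters. They then passed from product sets to general ones by a graph embedding and a Koszul complex.

For injectivity of \eqref{limit}, we use a determinant estimate, which is a quantitative counterpart of Bernstein's inequality \cite{Be}. It is applied to the transform $\int e^{\eta\cdot z}f(z+h)\,d\mu(z)$, whose large parameter $\eta$ and holomorphic parameter $h$ resemble those in the first step of \cite{HU}. For the Levi problem, we adapt their second step: the graph embedding and the Koszul complex give a Martineau type theorem on $D$, from which we obtain a uniform control of supports for $\db$.

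\medskip

Section 2 collects the known facts that we need. In Section 3 we prove a finiteness theorem for spaces of holomorphic functions which are stable under differentiation and multiplication by polynomials, and we deduce bijectivity of \eqref{limit}. Section 4 contains the edge of the wedge theorem and the Martineau type theorem on $D$. They are applied to the Levi problem in Section 5.

\section{Stein manifolds and duality}

We recall here some standard results. Complex manifolds are Hausdorff, second countable and of pure dimension, and need not be connected. Locally free sheaves have finite constant rank. We use the usual properties of cohomology with compact supports, including base change for direct images with proper supports (\cite{KS}, Chapter II).

Let $D$ be an $n$-dimensional complex manifold. We write $\omega$ for its canonical sheaf, $C^\infty_{0,k}(D)$ for the Fr\'echet space of smooth $(0,k)$-forms, and $Z^k(D)$ for the subspace of $\db$-closed forms. The dual of $C^\infty_{0,k}(D)$ is the space $\cE'_{n,n-k}(D)$ of compactly supported $(n,n-k)$-currents.

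A pair $\Omega\subset\Omega'$ of Stein open sets is a \emph{Runge pair} if the restrictions of the elements of $\cO(\Omega')$ are dense in $\cO(\Omega)$. We allow $\Omega$ to be empty.

\begin{theorem}[\cite{Ho}, \cite{DG}, \cite{Fo}]\label{stein}
Let $Y$ be a Stein manifold.
\begin{enumerate}
\item If $\psi$ is a smooth plurisubharmonic function on $Y$, then $\{\psi<0\}\subset Y$ is a Runge pair.
\item If $\Omega\subset Y$ is a Runge pair and $K\subset\Omega$ is compact, then $Y$ has a smooth strictly plurisubharmonic exhaustion function $\psi$ with $K\subset\{\psi<0\}\subset\Omega$.
\item $Y$ is a closed submanifold of some $\C^m$, and it is a holomorphic retract of an open neighborhood. Every locally free sheaf on $Y$ is a direct summand of a free one.
\end{enumerate}
\end{theorem}

For a Fr\'echet space $F$, let $\cO(Y,F)$ be the space of holomorphic maps from $Y$ to $F$. The next theorem is a consequence of nuclearity.

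\begin{theorem}[\cite{Gr}]\label{nuclear}
Let $Y$ be a Stein manifold. Then $\cO(Y)\otimes F$ is dense in $\cO(Y,F)$, and a continuous linear surjection $F'\to F$ of Fr\'echet spaces induces a surjection $\cO(Y,F')\to\cO(Y,F)$. For a complex manifold $D$, the subcomplex $\cO(Y,C^\infty_{0,\bullet}(D))$ of the Dolbeault complex of $D\times Y$ computes $\HH^\bullet(D\times Y,\cO)$.
\end{theorem}

We use Serre duality in the following form, which comes from the closed range theorem and the Hahn--Banach theorem.

\begin{lemma}[\cite{Se}]\label{serre}
Let $D$ be an $n$-dimensional complex manifold and $0\le k\le n$.
\begin{enumerate}
\item If $\HH^{k+1}(D,\cO)=0$, then a class in $\HH^{n-k}_c(D,\omega)$ which is orthogonal to $Z^k(D)$ is zero.
\item If $k\ge1$, $\HH^{n-k}_c(D,\omega)=0$ and $\db\cE'_{n,n-k}(D)$ is weakly closed, then $\HH^k(D,\cO)=0$.
\end{enumerate}
\end{lemma}

Bijectivity of \eqref{limit} is not a formal property of cohomology.

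\begin{example}\label{fornaess}
J.~E.~Forn\ae ss \cite{F} constructed a complex manifold $D$ which is an increasing union of Stein open subsets and is not Stein. By the theorem of A.~Markoe \cite{Ma} and A.~Silva \cite{Si}, we have $\HH^1(D,\cO)\ne0$. Hence \eqref{limit} is not injective for this manifold.
\end{example}

\section{A Behnke--Stein type theorem for the sheaf $\cO$}

Bijectivity of \eqref{limit} is proved in Subsection 3.2. It follows from a finiteness theorem, which plays the role of Runge approximation.

\subsection{A finiteness theorem for invariant subspaces}

In this subsection $|\cdot|$ denotes the maximum norm. We begin with a lemma on matrices. Let $N\ge1$ be an integer, and set
\[
\zeta:=e^{2\pi\sqrt{-1}/N},\qquad J:=\{a\in\Z^{2n};\ |a|\le 2N\}.
\]
For $a=(\alpha,\beta)$ and $a'=(\alpha',\beta')$ in $\Z^n\times\Z^n$, put $\langle a,a'\rangle:=\beta\cdot\alpha'$.

\begin{lemma}\label{minor}
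For any function $F:J+J\to\C$, the matrix
\[
G(a,b):=\zeta^{\langle a,b\rangle}F(a+b)\qquad(a,b\in J)
\]
has a minor of order $N^n$ whose modulus is at least $\left(|F(0)|\,N^{-4n}\right)^{N^n}$.
\end{lemma}

The comparison of $k^2$ equations with $N^{2n}$ unknowns in the proof is modeled on A.~Joseph's proof of Bernstein's inequality (see \cite{Cou}, Chapter 9). It is combined with the classical device of a minor of maximal modulus.

\begin{proof}
We may assume $F(0)\ne0$. Let $\Delta_k$ be the largest modulus of a minor of order $k$, with $\Delta_0=1$. Suppose that $k<N^n$ and $\Delta_k>0$, and put $\epsilon:=\Delta_{k+1}/\Delta_k$. By induction on $k$, it suffices to show
\begin{equation}\label{pivot}
|F(0)|\le N^{4n}\epsilon.
\end{equation}

Choose sets $A_0$ of rows and $B_0$ of columns which realize $\Delta_k$, and set
\[
G_0:=G(J,B_0)\,G(A_0,B_0)^{-1}\,G(A_0,J),
\]
with $G_0=0$ if $k=0$. The rank of $G_0$ is $k$. Each entry of $G-G_0$ is a bordered determinant of order $k+1$ divided by $\det G(A_0,B_0)$, so its modulus is at most $\epsilon$.

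Put $I:=\{0,\dots,N-1\}^{2n}$ and $I':=-(I+I)$. Among the rows of $G_0$ indexed by $I$, choose a basis of their span which has maximal volume. Let $A\subset I$ be its index set. Then $\#A\le k$, and by Cramer's rule all these rows are combinations of the basis with coefficients of modulus at most $1$. Choose $B\subset I'$ in the same way for the columns indexed by $I'$. We obtain numbers $\lambda_{aa'}$ and $\lambda'_{bb'}$ of modulus at most $1$ such that
\begin{equation}\label{rows}
\begin{aligned}
\Big|G(a,x)-\sum_{a'\in A}\lambda_{aa'}G(a',x)\Big|&\le(k+1)\epsilon\qquad(a\in I,\ x\in J),\\
\Big|G(x,b)-\sum_{b'\in B}\lambda'_{bb'}G(x,b')\Big|&\le(k+1)\epsilon\qquad(b\in I',\ x\in J).
\end{aligned}
\end{equation}

For $a,c\in I$ and $b\in I'$, both $c+b$ and $a+c$ belong to $J$. We set
\[
t(a,c,b):=\zeta^{\langle c,b\rangle}G(a,c+b)=\zeta^{\langle a,c\rangle}G(a+c,b).
\]
The power of $\zeta$ is independent of $a$ in the first expression and of $b$ in the second. Applying the two estimates \eqref{rows} in turn, we get
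\begin{equation}\label{both}
\Big|t(a,c,b)-\sum_{a'\in A,\ b'\in B}\lambda_{aa'}\lambda'_{bb'}\,t(a',c,b')\Big|\le(k+1)^2\epsilon.
\end{equation}
As $k^2<N^{2n}=\#I$, the equations
\[
\sum_{c\in I}p_c\,t(a',c,b')=0\qquad(a'\in A,\ b'\in B)
\]
have a solution with $\max_c|p_c|=|p_{c_0}|=1$ for some $c_0\in I$. By \eqref{both}, we have $|\sum_c p_c\,t(a,c,b)|\le N^{4n}\epsilon$ for all $a\in I$ and $b\in I'$. The choice $b=-a-c_0$ gives
\[
\Big|\sum_{c\in I}\zeta^{\langle a,c\rangle-\langle c,a\rangle}\;p_c\,\zeta^{-\langle c,c_0\rangle}F(c-c_0)\Big|\le N^{4n}\epsilon\qquad(a\in I).
\]
The functions $a\mapsto\zeta^{\langle a,c\rangle-\langle c,a\rangle}$, $c\in I$, are the distinct characters of $(\Z/N\Z)^{2n}$. Hence each Fourier coefficient of the above sum has modulus at most $N^{4n}\epsilon$. For $c=c_0$ this is \eqref{pivot}.
\end{proof}

Let $U$ be a countable disjoint union of open subsets of $\C^n$. A linear subspace of $\cO(U)$ is called \emph{invariant} if it is stable under multiplication by $z_1,\dots,z_n$ and under $\partial/\partial z_1,\dots,\partial/\partial z_n$.

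\begin{theorem}\label{finite}
For each compact subset $K$ of $U$, there is an integer $\ell$ with the following property. For any decreasing sequence $M_0\supset M_1\supset\cdots$ of invariant subspaces of $\cO(U)$, there are at most $\ell$ distinct spaces among the closures of $M_i|_K$ in $C(K)$.
\end{theorem}

\begin{proof}
Assume $K\neq\emptyset$. For $r>0$, let $K_\lambda$ be the set of points $z+h$ with $z\in K$ and $|h|\le\lambda r$, where the translation is performed in the summand of $U$ containing $z$. Fix $r$ so small that $K_8\subset U$, and write $\|\cdot\|_\lambda$ for the supremum norm on $K_\lambda$. Choose $x_1,\dots,x_s\in K$ such that the polydiscs of radius $r$ centered at these points cover $K$. The concentric polydiscs of radius $3r$ cover $K_2$, and those of radius $6r$ lie in $K_6$. By the Schwarz lemma, we have
\begin{equation}\label{schwarz}
\|g\|_2\le 2^{-m}\|g\|_6
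\end{equation}
whenever $g$ is holomorphic near $K_6$ and vanishes to order at least $m$ at every $x_i$. Set
\[
R:=\max_{K_8}|z|,\qquad C:=e^{4\pi nR/r}.
\]
Choose an integer $L\ge1$ with $2^L>C^4$, and put $\ell:=2sL^n$.

Suppose that the assertion is false. Passing to a subsequence, we may assume that $M_0,\dots,M_\ell$ have distinct closures. For $1\le i\le\ell$, the Hahn--Banach theorem gives $f_i\in M_{i-1}$ and a complex measure $\mu_i$ on $K$ such that $\mu_i$ annihilates $M_i$ and $\mu_i(f_i)\ne0$. We normalize them by $\|f_i\|_8\le1$ and $\|\mu_i\|\le1$, and we put $\kappa:=\min_i|\mu_i(f_i)|>0$.

Consider the Laplace transforms with a holomorphic parameter
\[
F_{ij}(\eta,h):=\int_K e^{\eta\cdot z}f_j(z+h)\,d\mu_i(z)\qquad(\eta\in\C^n,\ |h|<8r).
\]
Their derivatives at the origin are the numbers $\mu_i(z^\alpha\partial^\beta f_j)$. If $j>i$, then $z^\alpha\partial^\beta f_j\in M_i$. Hence unique continuation gives
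\begin{equation}\label{triangle}
F_{ij}\equiv0\qquad(j>i).
\end{equation}

Let $N\ge1$. For $a=(\alpha,\beta)\in\Z^{2n}$, define
\[
(\tau_ag)(z):=e^{2\pi\sqrt{-1}\,\alpha\cdot z/r}\,g(z+r\beta/N).
\]
We have $\tau_a\tau_b=\zeta^{\langle a,b\rangle}\tau_{a+b}$. For $a,b\in J$, the function $\tau_bf_j$ is holomorphic near $K_6$, and
\begin{equation}\label{bounds}
\|\tau_bf_j\|_6\le C^N,\qquad|\mu_i(\tau_ag)|\le C^N\|g\|_2.
\end{equation}
Moreover, if $a+b=(\alpha,\beta)$, then
\[
\mu_i(\tau_a\tau_bf_j)=\zeta^{\langle a,b\rangle}F_{ij}\big(2\pi\sqrt{-1}\,\alpha/r,\ r\beta/N\big).
\]
For each $i$, apply Lemma \ref{minor} to this matrix with $j=i$, and let $A_i,B_i\subset J$ be the rows and columns of the resulting minor. Let $T$ be the square matrix of order $Q:=\ell N^n$ with the entries
\[
T\big((i,a),(j,b)\big):=\mu_i(\tau_a\tau_bf_j)\qquad(a\in A_i,\ b\in B_j).
\]
It is block triangular by \eqref{triangle}. Therefore
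\begin{equation}\label{lower}
|\det T|^{1/Q}\ge\kappa N^{-4n}.
\end{equation}

We next estimate $\det T$ from above. By \eqref{bounds}, the Euclidean operator norm of $T$ is at most $QC^{2N}$. For $v\in\C^Q$, put $g_v:=\sum_{j,b}v_{j,b}\,\tau_bf_j$, so that the components of $Tv$ are $\mu_i(\tau_ag_v)$. The vectors $v$ for which $g_v$ vanishes to order at least $LN$ at $x_1,\dots,x_s$ form a subspace of codimension at most $s(LN)^n=Q/2$. On this subspace the norm of $T$ is at most $2^{-LN}QC^{2N}$, by \eqref{schwarz} and \eqref{bounds}. Thus at least half of the singular values of $T$ satisfy this smaller bound, and
\begin{equation}\label{upper}
|\det T|^{1/Q}\le\ell N^n\big(C^2\,2^{-L/2}\big)^N.
\end{equation}
Since $C^2\,2^{-L/2}<1$ and $\kappa$ does not depend on $N$, the estimates \eqref{lower} and \eqref{upper} contradict each other for large $N$.
\end{proof}

\subsection{Cohomology groups of an increasing union}

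A \emph{Riemann domain} over $X$ is a complex manifold $D$ with a locally biholomorphic map $\pi:D\to X$. Open subsets of $X$ are the basic examples. For a locally free sheaf $\cF$ on $X$, we denote $\pi^*\cF$ by $\cF$ as well.

\begin{theorem}[A Behnke--Stein type theorem]\label{main}
Let $D$ be a Riemann domain over a Stein manifold $X$, and let $\cF$ be a locally free sheaf on $X$. Let $D_1\subset D_2\subset\cdots$ be open subsets with union $D$. Then the restriction morphism
\begin{equation}\label{limitF}
\HH^q(D,\cF)\longrightarrow\varprojlim_j\HH^q(D_j,\cF)
\end{equation}
is bijective for every $q\ge0$.
\end{theorem}

\begin{proof}
The case $q=0$ is the sheaf property, so let $q\ge1$. By Theorem \ref{stein}, we may assume $\cF=\cO$, and there is a holomorphic retraction $\rho:V\to X$ of an open subset $V$ of $\C^m$. The manifold
\[
\widetilde D:=\{(x,v)\in D\times V;\ \pi(x)=\rho(v)\}
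\]
is a Riemann domain over $\C^m$, and the projection $\widetilde D\to D$ has the section $x\mapsto(x,\pi(x))$. Hence \eqref{limitF} is a direct summand of the same morphism for $\widetilde D$ and the inverse images of the $D_j$. We may therefore assume $X=\C^n$.

Let $\mathcal U$ be a countable basis of $D$ consisting of relatively compact open subsets which $\pi$ maps biholomorphically onto balls. Let $\mathcal U_j$ consist of its members contained in $D_j$. These are Leray coverings of $D$ and $D_j$ for $\cO$, and $\mathcal U=\bigcup_j\mathcal U_j$. Every cochain of $\mathcal U_j$ extends to $\mathcal U_{j+1}$, by assigning zero to the new components. Consequently, a compatible family of cohomology classes can be represented, step by step, by a compatible family of cocycles. This proves surjectivity.

We now prove injectivity. Let $U$ be the disjoint union of the intersections of all ordered $q$-tuples of members of $\mathcal U$, and let $U^j\subset U$ be the part coming from $\mathcal U_j$. By means of $\pi$, these are countable disjoint unions of open subsets of $\C^n$, and
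\[
C^{q-1}(\mathcal U,\cO)=\cO(U),\qquad C^{q-1}(\mathcal U_j,\cO)=\cO(U^j).
\]
The coboundary operator $\delta$ commutes with $z_i$ and $\partial/\partial z_i$. Hence the space $M_j\subset\cO(U^j)$ of cocycles is invariant.

Take compact sets $K^1\subset K^2\subset\cdots$ whose interiors cover $U$. Each $K^\nu$ lies in some $U^j$, and the spaces $M_l|_{U^j}$, $l\ge j$, form a decreasing sequence of invariant subspaces. By Theorem \ref{finite}, we can choose $j_1<j_2<\cdots$ such that $K^\nu\subset U^{j_\nu}$ and the closure of $M_l|_{K^\nu}$ in $C(K^\nu)$ is the same for all $l\ge j_\nu$.

Let $c$ be a $q$-cocycle of $\mathcal U$ which is a coboundary on each $\mathcal U_j$. We construct $b_\nu\in\cO(U^{j_\nu})$ with
\[
\delta b_\nu=c\ \text{ on }\mathcal U_{j_\nu},\qquad |b_{\nu+1}-b_\nu|\le2^{-\nu}\ \text{ on }K^\nu.
\]
Let $b_1$ be any solution. Given $b_\nu$, take any solution $b'$ on $\mathcal U_{j_{\nu+1}}$. The difference $b'-b_\nu$ belongs to $M_{j_\nu}$, so it is approximated on $K^\nu$ within $2^{-\nu}$ by an element $e$ of $M_{j_{\nu+1}}$. Put $b_{\nu+1}:=b'-e$.

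The sequence $\{b_\nu\}$ converges uniformly on compact subsets to some $b\in\cO(U)$. Each component of $\delta b$ involves only finitely many components of $b$. Hence $\delta b=c$.
\end{proof}

The theorem has the following consequences, in which $D$, $D_j$ and $\cF$ are as above.

\begin{corollary}[The union problem]\label{union}
Fix $q\geq 1$. If $\HH^q(D_j,\cF)$ is zero (resp.\ Hausdorff) for every $j$, then so is $\HH^q(D,\cF)$. In particular, \eqref{vanish} passes to increasing unions. If every $D_j$ is $q$-complete, then the Dolbeault groups $\HH^{p,k}(D)$ vanish for all $p$ and all $k\ge q$.
\end{corollary}

\begin{proof}
The morphism \eqref{limitF} is injective and continuous. For the last assertion, apply the vanishing theorem of \cite{AG} to the sheaf of holomorphic $p$-forms on each $D_j$.
\end{proof}

\begin{corollary}
A smooth form on $D$ which is $\db$-exact on every relatively compact open subset is $\db$-exact on $D$.
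\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to an exhaustion by relatively compact open subsets and the sheaves of holomorphic forms.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for open subsets of $\mathbb P^n$ and the sheaves $\cO(l)$. Indeed, $\HH^q(D,\cO(l))$ is a natural direct summand of $\HH^q(\widehat D,\cO)$, where $\widehat D\subset\C^{n+1}\setminus\{0\}$ is the cone over $D$. On the other hand, our proof needs the action of differentiation on the coefficients. It says nothing about coherent sheaves which are defined only on $D$.
\end{remark}

\section{An edge of the wedge theorem on an open subset}

We turn to the Levi problem. In this section we derive global theorems on cohomology with compact supports from a local hypothesis. Throughout, $q\ge1$, and we write $\cd(D)<q$ if $D$ satisfies \eqref{vanish}.

\subsection{The local condition}

The first lemma is the graph argument of \cite{HU}, Theorem 3.7, adapted to our situation. The use of a graph goes back to Oka.

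\begin{lemma}\label{koszul}
Let $D$ be a complex manifold with $\cd(D)<q$, and let $Y$ be a Stein manifold. Let $g:D\to\C^l$ and $f:Y\to\C^l$ be holomorphic maps, one of which is a submersion, and set
\[
\Gamma:=\{(z,w)\in D\times Y;\ g(z)=f(w)\}.
\]
Then $\cd(\Gamma)<q$. Every class in $\HH^{q-1}(\Gamma,\cO)$ is represented by the restriction to $\Gamma$ of an element of $\cO(Y,Z^{q-1}(D))$, regarded as a $\db$-closed form on $D\times Y$.
\end{lemma}

\begin{proof}
For $k\ge q$, the map $\db:C^\infty_{0,k-1}(D)\to Z^k(D)$ is surjective. By Theorem \ref{nuclear}, we have $\cd(D\times Y)<q$, and $\cO(Y,Z^{q-1}(D))$ maps onto $\HH^{q-1}(D\times Y,\cO)$.

The functions $g_i(z)-f_i(w)$ have independent differentials. Their Koszul complex gives a finite left resolution of the ideal sheaf $\mathcal I$ of $\Gamma$ by free sheaves. Splitting it into short exact sequences, we get $\HH^k(D\times Y,\mathcal I)=0$ for $k\ge q$. Both assertions now follow from $0\to\mathcal I\to\cO\to\cO_\Gamma\to0$.
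\end{proof}

\begin{definition}
An open subset $D$ of a complex manifold $X$ satisfies the condition $(L_q)$ if each point of $X$ has a coordinate neighborhood $U$ with $\cd(D\cap U)<q$.
\end{definition}

\begin{lemma}\label{local}
Let $D$ be an open subset of an $n$-dimensional complex manifold $X$, and set $S:=X\setminus D$.
\begin{enumerate}
\item If $D$ satisfies $(L_q)$, then so does its inverse image under any holomorphic map into $X$. In the definition, $U$ may be replaced by any smaller Stein neighborhood.
\item $D$ satisfies $(L_q)$ if and only if $\mathscr H^k_S(\cO)=0$ for all $k>q$.
\item If $X$ is Stein and $\cd(D)<q$, then $D$ satisfies $(L_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply Lemma \ref{koszul} to $D\cap U$, with the coordinate map as $g$. We obtain $\cd(f^{-1}(D))<q$ for every holomorphic map $f$ from a Stein manifold into $U$. This gives both statements.

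2. For $k\ge1$, the stalk of $\mathscr H^{k+1}_S(\cO)$ at $x$ is the inductive limit of $\HH^k(D\cap B,\cO)$ over the coordinate balls $B$ centered at $x$. Hence $(L_q)$ implies the vanishing, by 1.

Conversely, assume the vanishing. Every ball $B$ satisfies $\cd(D\cap B)<n+1$. Suppose that $\cd(D\cap B)<k+1$ with $k\ge q$. We find a smaller ball $B'$ with $\cd(D\cap B')<k$; descending induction then proves the assertion. Let $B_\nu\subset B$ be balls shrinking to $x$, and consider the Fr\'echet spaces
\[
F_\nu:=\{(u,v)\in Z^k(D\cap B)\times C^\infty_{0,k-1}(D\cap B_\nu);\ u=\db v\text{ on }D\cap B_\nu\}.
\]
Their images cover $Z^k(D\cap B)$. By the theorems of Baire and Banach, one of the maps $F_\nu\to Z^k(D\cap B)$ is surjective. Put $B':=B_\nu$. By Lemma \ref{koszul}, we have $\cd(D\cap B')<k+1$, and each class in $\HH^k(D\cap B',\cO)$ is the restriction to the diagonal of some $u\in\cO(B',Z^k(D\cap B))$. As $u$ lifts to $\cO(B',F_\nu)$, it is exact on $(D\cap B')\times B'$. Hence the class is zero.

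3. Take a holomorphic map $g:X\to\C^n$ which gives coordinates near $x$, and a small ball $Y$ centered at $g(x)$. The component $U$ of $g^{-1}(Y)$ containing $x$ is a coordinate neighborhood. The set $D\cap U$ is open and closed in $D\cap g^{-1}(Y)$, to which Lemma \ref{koszul} applies.
\end{proof}

\subsection{An edge of the wedge theorem and a Martineau type theorem}

From now on we assume $1\le q\le n$ and put $d:=n-q+1$.

\begin{theorem}\label{edge}
Let $X$ be an $n$-dimensional complex manifold, let $\cF$ be a locally free sheaf on $X$, and let $D\subset X$ satisfy $(L_q)$. For every Runge pair $\Omega\subset\Omega'$ of open subsets of $X$, we have
\begin{equation}\label{eq-edge}
\HH^k_c\big(D\cap(\Omega'\setminus\Omega),\,\cF\big)=0\qquad(k<d).
\end{equation}
In particular, the morphism
\begin{equation}\label{eq-runge}
\HH^d_c(D\cap\Omega,\cF)\longrightarrow\HH^d_c(D\cap\Omega',\cF)
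\end{equation}
is injective.
\end{theorem}

\begin{proof}
By the long exact sequence of cohomology with compact supports, it suffices to show that \eqref{eq-runge} is injective and that the groups of degree $k<d$ vanish on $D\cap\Omega$ and on $D\cap\Omega'$.

Call an open set \emph{small} if it lies in a coordinate neighborhood $U$ with $\cd(D\cap U)<q$ and $\cF$ is free on it. Suppose first that $\Omega'$ is small. We may then assume $\cF=\omega$. Lemma \ref{koszul} gives $\cd(D\cap\Omega)<q$ and $\cd(D\cap\Omega')<q$, so the vanishing in degrees $k<d$ follows from Lemma \ref{serre}.

Let $y$ be in the kernel of \eqref{eq-runge}. It is orthogonal to the restriction of $Z:=Z^{q-1}(D\cap\Omega')$. By Lemma \ref{koszul}, each class in $\HH^{q-1}(D\cap\Omega,\cO)$ is the restriction to the diagonal of some $u\in\cO(\Omega,Z)$. By Theorem \ref{nuclear} and the Runge property, $u$ is a limit of elements of $\cO(\Omega')\otimes Z$. The restrictions of these elements to the diagonal extend to elements of $Z$. Hence $y$ is orthogonal to $Z^{q-1}(D\cap\Omega)$, and $y=0$ by Lemma \ref{serre}. This proves the theorem for small $\Omega'$.

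For the general case we use the bumping method of \cite{AG}. Let $\psi$ be a smooth strictly plurisubharmonic exhaustion function of $\Omega'$. We claim that
\begin{equation}\label{shell}
\HH^k_c\big(D\cap\{a\le\psi<b\},\,\cF\big)=0\qquad(k<d,\ \ a<b\le+\infty).
\end{equation}
Fix $b_0\in\mathbb R$. Choose smooth functions $\chi_1,\dots,\chi_m\ge0$, each with compact support in a small coordinate ball $B_i\subset\Omega'$, whose sum is at most $1$ and equals $1$ on $\{\psi\le b_0\}$. There is $\epsilon>0$ such that, for $a<b\le b_0$ with $b-a<\epsilon$, the functions
\[
\psi_i:=\psi-a-(b-a)(\chi_1+\dots+\chi_i)\qquad(0\le i\le m)
\]
are plurisubharmonic. The sets $\Omega_i:=\{\psi_i<0\}$ increase from $\{\psi<a\}$ to $\{\psi<b\}$, and
\[
\Omega_i\setminus\Omega_{i-1}=(\Omega_i\cap B_i)\setminus(\Omega_{i-1}\cap B_i).
\]
By Theorem \ref{stein}, the right-hand side is the difference of a small Runge pair. Hence \eqref{eq-edge} holds for it. The long exact sequences give \eqref{shell} for these $a$ and $b$, and then for all finite $a<b$ by subdivision. The case $b=+\infty$ follows by taking the inductive limit.

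With $a<\min\psi$ and $b=+\infty$, we get the required vanishing on $D\cap\Omega'$. The same argument applies to $\Omega$. Finally, let $y\in\HH^d_c(D\cap\Omega,\cF)$. By Theorem \ref{stein}, we can choose $\psi$ so that $\{\psi<0\}\subset\Omega$ and $y$ comes from $\HH^d_c(D\cap\{\psi<0\},\cF)$. This group injects into $\HH^d_c(D\cap\Omega',\cF)$, by \eqref{shell} with $a=0$ and $b=+\infty$. Hence \eqref{eq-runge} is injective.
\end{proof}

Applied in dimension $n+1$, the theorem yields unique continuation with respect to a parameter, as in \cite{HU}, Theorem 3.1. Here the open set itself moves with the parameter.

Let $W$ be an $n$-dimensional Stein manifold and $\cF$ a locally free sheaf on $W$. Let $P\subset\C^m$ be an open ball centered at the origin, and let $p:W\times P\to W$ be the projection. For $G\subset W\times P$ and $A\subset P$, we set $G_A:=G\cap(W\times A)$. We identify $G_{\{h\}}$ with a subset $G_h$ of $W$.

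\begin{theorem}[A Martineau type theorem]\label{martineau}
Let $G\subset W\times P$ be an open subset satisfying $(L_q)$, and let $B\subset P$ be a closed ball centered at the origin. Then the restriction morphism
\[
\HH^d_c(G_B,\,p^{-1}\cF)\longrightarrow\HH^d_c(G_0,\,\cF)
\]
is injective. Here $p^{-1}\cF$ is the topological inverse image of $\cF$.
\end{theorem}

\begin{proof}
Let $\pi:G\to P$ be the projection, and set $\cM^k:=R^k\pi_!\,p^{-1}\cF$. The stalk of $\cM^k$ at $h$ is $\HH^k_c(G_h,\cF)$. Since $G_h$ satisfies $(L_q)$, Theorem \ref{edge} for the pair $\emptyset\subset W$ gives $\cM^k=0$ for $k<d$. By base change and the Leray spectral sequence,
\begin{equation}\label{leray}
\HH^d_c(G_A,\,p^{-1}\cF)=\Gamma_c(A,\,\cM^d|_A)
\end{equation}
for every locally closed subset $A$ of $P$. We must therefore show that a section $\sigma$ of $\cM^d|_B$ is zero if its germ at the origin is zero.

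Suppose that $\sigma\ne0$, and let $h_0\ne0$ be a point of its support with the least norm. We identify the line $\C h_0$ with $\C$ by $\lambda\mapsto\lambda h_0$. Let $\Delta$ be its intersection with $P$, and set
\[
A:=\{\lambda\in\Delta\setminus\{0\};\ \operatorname{Re}(1/\lambda)\ge1\}.
\]
Every $\lambda\in A$ other than $1$ satisfies $|\lambda|<1$. Thus $A\subset B$, and the support of $\sigma|_A$ is the single point $1$. Hence the group \eqref{leray} is not zero.

On the other hand, $G_\Delta$ satisfies $(L_q)$ in $W\times\Delta$. The set $W\times A$ is the difference of a Runge pair, by Theorem \ref{stein} for the function $\operatorname{Re}(1/\lambda)-1$ on $W\times(\Delta\setminus\{0\})$. Let $\cF'$ be the analytic inverse image of $\cF$ on $W\times\Delta$. Theorem \ref{edge} in dimension $n+1$ gives
\[
\HH^k_c(G_A,\cF')=0\qquad(k\le d).
\]
From the exact sequence
\[
0\longrightarrow p^{-1}\cF\longrightarrow\cF'\xrightarrow{\ \partial/\partial\lambda\ }\cF'\longrightarrow0
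\]
on $W\times\Delta$, we obtain $\HH^d_c(G_A,p^{-1}\cF)=0$. This is a contradiction.
\end{proof}

\section{The Levi problem for cohomology groups}

In this last section we deduce \eqref{vanish} from $(L_q)$. We need a topological hypothesis on the complement, which is a variant of a notion of M.~H.~Clapp \cite{Cl}.

\begin{definition}
A closed subset $S$ of a manifold $X$ is an \emph{approximate neighborhood retract} if, for each compact set $K\subset S$ and each $\epsilon>0$, there is a continuous map from a neighborhood of $K$ in $X$ into $S$ which moves every point by less than $\epsilon$.
\end{definition}

As $K$ is compact, the choice of a distance defining the topology of $X$ is irrelevant.

\begin{example}
A locally contractible closed subset of $X$ is a retract of a neighborhood (\cite{Do}, Chapter IV, Section 8), and so it is an approximate neighborhood retract. This applies to closed subanalytic sets, and to the complement of an open set which is, near each boundary point, the region below the graph of a continuous function. The standard Cantor set in a real line is an example which is not locally contractible.
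\end{example}

\begin{proposition}\label{support}
Let $X$ be an $n$-dimensional Stein manifold. Let $D\subset X$ satisfy $(L_q)$, and assume that $S:=X\setminus D$ is an approximate neighborhood retract. For each open subset $D_0\Subset D$, there is an open subset $D_1$ with $D_0\subset D_1\Subset D$ such that the morphisms
\[
\HH^d_c(D_0,\omega)\to\HH^d_c(D_1,\omega),\qquad\HH^d_c(D_0,\omega)\to\HH^d_c(D,\omega)
\]
have the same kernel.
\end{proposition}

\begin{proof}
Regard $X$ as a closed submanifold of $\C^m$, and let $\rho$ be a holomorphic retraction of a neighborhood onto $X$. Choose a Runge pair $W\subset X$ with $D_0\subset W\Subset X$. Take an open ball $P$ centered at the origin, so small that $\Phi(z,h):=\rho(z+h)$ is defined on $W\times P$ and maps $D_0\times P$ into $D$. Set $G:=\Phi^{-1}(D)$. It satisfies $(L_q)$ by Lemma \ref{local}, and $G_0=D\cap W$. Let $B\subset P$ be a concentric closed ball of radius $t>0$.

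By the hypothesis, there is a continuous map $r$ from a neighborhood of $S\cap\overline W$ into $S$ such that $r(z)-z$ has Euclidean norm less than $t$. Multiplying $r(z)-z$ by a cutoff function, we obtain a continuous map $\theta:X\to B$ such that $z+\theta(z)\in S$ on an open neighborhood $V$ of $S\cap\overline W$. Define
\[
D_1:=\{z\in W;\ (z,\theta(z))\in G\}.
\]
This open set contains $D_0$. It lies in $\overline W\setminus V$, which is a compact subset of $D$.

Let $y\in\HH^d_c(D_0,\omega)$ have zero image in $\HH^d_c(D,\omega)$. By Theorem \ref{edge}, its image in $\HH^d_c(D\cap W,\omega)$ is zero. Pull $y$ back by the proper projection $D_0\times B\to D_0$, and extend it by zero to a class
\[
\tilde y\in\HH^d_c(G_B,\,p^{-1}\omega).
\]
The restriction of $\tilde y$ to $G_0$ is zero. Hence $\tilde y=0$ by Theorem \ref{martineau}.

The map $z\mapsto(z,\theta(z))$ is a closed topological embedding of $D_1$ into $G_B$. It pulls $p^{-1}\omega$ back to $\omega$, and it pulls $\tilde y$ back to the image of $y$ in $\HH^d_c(D_1,\omega)$. This image is therefore zero. The other inclusion of the kernels is clear.
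\end{proof}

\begin{theorem}[The Levi problem]\label{levi}
Let $X$ be a Stein manifold and $q\ge1$. Let $S\subset X$ be an approximate neighborhood retract, and set $D:=X\setminus S$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\HH^k(D,\cO)=0$ for all $k\ge q$.
\item $D$ satisfies $(L_q)$.
\item $\mathscr H^k_S(\cO)=0$ for all $k>q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{local}, it remains to show that 2 implies 1. We may assume $q\le n=\dim X$. Theorem \ref{edge} for the pair $\emptyset\subset X$ shows that the complex $\cE'_{n,\bullet}(D)$ is exact in degrees less than $d$. In these degrees the images of $\db$ are kernels, and so they are weakly closed. By Lemma \ref{serre}, we have $\HH^k(D,\cO)=0$ for $k>q$. For $k=q$, it suffices to prove that
\[
\mathcal B:=\db\cE'_{n,d-1}(D)
\]
is weakly closed. We deduce this from Proposition \ref{support} by a compactness argument of a known type (compare \cite{LL}).

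For a compact set $K\subset D$ and $s\in\Z$, let $E^s_K$ be the Banach space of currents of Sobolev class $s$ supported in $K$, with the norm $\|\cdot\|_s$. The bidegree will be clear from the context. Every weakly closed equicontinuous subset of $\cE'_{n,d}(D)$ is a compact subset of some $E^s_K$. By the Banach--Dieudonn\'e theorem, it is enough to show that $\mathcal R:=\mathcal B\cap E^s_K$ is closed in $E^s_K$.

Choose an open set $D_0$ with $K\subset D_0\Subset D$, take $D_1$ from Proposition \ref{support}, and put $L:=\overline{D_1}$. Each $y\in\mathcal R$ defines the zero class in $\HH^d_c(D_1,\omega)$. By ellipticity of the Dolbeault complex, the $(n,\bullet)$-currents $u$ for which $u$ and $\db u$ are locally of Sobolev class $s$ form a fine resolution of $\omega$. Hence $y=\db u$ for some $u\in E^s_L$.

It follows that, for both $\sigma=s$ and $\sigma=s-1$, the operator $\db$ maps the Banach space $\{u\in E^\sigma_L;\ \db u\in E^s_K\}$ onto $\mathcal R$. The quotient norms
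\[
[y]_\sigma:=\|y\|_s+\inf\{\|u\|_\sigma;\ u\in E^\sigma_L,\ \db u=y\}
\]
are complete and comparable. They are therefore equivalent, by the open mapping theorem.

Suppose that they are not equivalent to $\|\cdot\|_s$. Then there are $y_j\in\mathcal R$ with $[y_j]_s=1$ and $\|y_j\|_s\to0$. Write $y_j=\db u_j$ with $\{u_j\}$ bounded in $E^s_L$. By Rellich's theorem, we may assume that $u_j$ converges in $E^{s-1}_L$ to some $u$, and then $\db u=0$. Hence
\[
[y_j]_{s-1}\le\|y_j\|_s+\|u_j-u\|_{s-1}\longrightarrow0,
\]
which contradicts $[y_j]_s=1$. Thus $\mathcal R$ is complete for $\|\cdot\|_s$, and so it is closed in $E^s_K$.
\end{proof}

For a purely codimensional set, this gives Cartan's Theorem B for the associated sheaf of hyperfunction type.

\begin{corollary}
Let $S$ be a locally contractible closed subset of a complex manifold $X$, and let $q\ge1$. Assume that $\mathscr H^k_S(\cO)=0$ for $k\ne q$. Then, for every Stein open subset $Y$ of $X$,
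\[
\HH^k\big(Y,\,\mathscr H^q_S(\cO)\big)=0\qquad(k\ne0).
\]
\end{corollary}

\begin{proof}
For $k\ge1$, this group equals $\HH^{k+q}_{S\cap Y}(Y,\cO)=\HH^{k+q-1}(Y\setminus S,\cO)$. It vanishes by Theorem \ref{levi}.
\end{proof}

\begin{remark}
The topological hypothesis on $S$ enters only through Proposition \ref{support}. For an arbitrary open subset of a Stein manifold satisfying $(L_q)$, Theorem \ref{edge} still gives $\HH^k(D,\cO)=0$ for $k>q$. By the Hahn--Banach theorem, it also shows that the exact forms are dense in $Z^q(D)$. We do not know whether $\HH^q(D,\cO)$ vanishes in this generality.
\end{remark}

\end{document}
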